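\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{\bf Example}

\def\NN{{\mathbb N}}
\def\KK{{\mathbb K}}

\begin{document}
\title[Semiartinian algebraically compact rings]{Left semiartinian right algebraically compact rings have nilpotent Jacobson radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iovanov proved that a semiartinian profinite algebra is semiprimary. We prove this for every left semiartinian right algebraically compact ring, and we show that it fails for right semiartinian ones. Either side suffices for one-sided self-injective rings and for linearly compact rings; in particular, Faith's problem on perfect self-injective rings reduces to the semiprimary case. For profinite algebras of characteristic zero, a nil Jacobson radical is already nilpotent.
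\end{abstract}

\thanks{2020 \textit{Mathematics Subject Classification}. 16L30, 16N20, 16D50, 16W80, 16T15}
\keywords{algebraically compact ring, semiartinian, T-nilpotent, perfect ring, self-injective ring, profinite algebra}
\maketitle

\section*{Introduction}

A module is semiartinian if it is exhausted by its Loewy series, the transfinite chain of its iterated socles. A ring $R$ is left semiartinian if ${}_RR$ is. This property is closely tied to weak forms of nilpotence of the Jacobson radical $J$. A subset of $R$ is \emph{right T-nilpotent} if for every sequence $(a_n)_n$ in it some product $a_n\cdots a_2a_1$ vanishes, and \emph{left T-nilpotent} if the same holds for the products $a_1a_2\cdots a_n$. The right perfect rings of Bass are the semilocal rings with right T-nilpotent radical, and they are exactly the semilocal left semiartinian rings. Among them, those of finite Loewy length are the semiprimary rings, that is, the semilocal rings with nilpotent radical. In general these classes are all different, and one would like to know which hypotheses force them to coincide.

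Two such hypotheses are known. The classical one is a chain condition: a right perfect ring with the ascending chain condition on right annihilators is semiprimary (see \cite{Fa}). The other is topological. Answering questions from \cite{INT}, Iovanov \cite{I} proved that a left semiartinian profinite algebra is semiprimary. Here a profinite algebra is an inverse limit of finite dimensional algebras over a field, or equivalently the dual $C^*$ of a coalgebra $C$. The proof in \cite{I} is based on the comultiplication and the coradical filtration of $C$.

Profinite algebras belong to a much larger class, whose definition involves neither a field nor a topology. A ring $R$ is \emph{right algebraically compact} if $R_R$ is pure-injective. This means that a system of linear equations $\sum_j x_ja_{ij}=b_i$ over $R$, of any size, has a solution whenever each of its finite subsystems has one. Compact rings, pseudocompact rings, left linearly compact rings, right self-injective rings and endomorphism rings of pure-injective modules are all of this kind. We determine on which side the theorem of \cite{I} holds in this class.

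\begin{theorem}[Theorems \ref{t.main} and \ref{t.sides}, Proposition \ref{p.example}]\label{t.intro}
Let $R$ be a right algebraically compact ring with Jacobson radical $J$.\\
(i) If $J$ is right T-nilpotent, then $J$ is nilpotent.\\
(ii) If $R$ is left semiartinian, then $R$ is semiprimary.\\
(iii) If $R$ is right semiartinian, and is right self-injective or left linearly compact, then $R$ is semiprimary.\\
On the other hand, for every infinite ordinal $\alpha$ there is a local right algebraically compact ring which is right semiartinian of Loewy length $\alpha+1$ and is not left semiartinian.
\end{theorem}

Part (i) does not assume that $R$ is semilocal. Part (ii) needs compactness only for countable systems in a single unknown, and in this form it contains both of the earlier results mentioned above. For profinite algebras themselves we can also weaken the hypothesis on the radical: in characteristic zero, if $J$ is nil then it is nilpotent (Theorem \ref{t.nil}). This fails in every positive characteristic.

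The self-injective case bears on a problem of Faith, which asks whether a right self-injective ring is quasi-Frobenius when it is perfect on one side, perfect on both sides, or semiprimary (see \cite{FH,NY}). By Theorem \ref{t.intro}, these hypotheses all describe the same rings. We do not settle the semiprimary case, for which we refer to \cite{I2} and to the recent paper \cite{PD}.

Our method is a Baire category argument. Such arguments have been used for nil rings by Grabiner \cite{Gr} in the case of Banach algebras, and by Dobrowolski and Krupi\'nski \cite{DK} in the case of profinite rings; the proof of Theorem \ref{t.nil} follows their pattern. For Theorem \ref{t.intro} no topology is given, so we build one from annihilators and work in the space of sequences of elements of $J$. The main steps are Proposition \ref{p.stable}, which shows that T-nilpotence on either side makes the right annihilators of the powers of a suitably compact ideal stabilize, and Lemma \ref{l.radical}, which passes compactness from $R$ to $J$.

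\section{Semiartinian Algebraically Compact Rings}

Rings have an identity, and $J$ denotes the Jacobson radical of $R$. For $X\subseteq R$ we write $l(X)$ and $r(X)$ for the left and right annihilators of $X$. The Loewy series of a module $M$ is indexed so that $L_0(M)=0$ and $L_{\beta+1}(M)/L_\beta(M)$ is the socle of $M/L_\beta(M)$, with unions at limit ordinals. The Loewy length of a semiartinian module $M$ is the least $\beta$ with $L_\beta(M)=M$.

We use the following known facts, and also the left-right mirror images of the first two.
\begin{itemize}
\item[(F1)] If an ideal $I$ is left T-nilpotent, then $IM\neq M$ for every nonzero left module $M$ \cite[28.3]{AF}.
\item[(F2)] (Bass) $R$ is right perfect, i.e.\ semilocal with $J$ right T-nilpotent, if and only if $R$ is left semiartinian and has no infinite set of orthogonal idempotents \cite[28.4]{AF}.
\item[(F3)] If $R$ is right algebraically compact, then $R/J$ is von Neumann regular and right self-injective \cite{ZZ}.
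\end{itemize}

A system of equations is \emph{finitely solvable} in a set if each finite subsystem has a solution in that set. We call an ideal $I$ of $R$, possibly $R$ itself, \emph{countably right semi-compact} if every countable system
\[
xa_k=b_k\qquad (a_k,b_k\in R)
\]
in one unknown which is finitely solvable in $I$ has a solution in $I$. For $I=R$ this is the countable version of Matlis' semi-compactness of $R_R$ (see \cite{BCS}).

Recall that a Hausdorff topological ring is \emph{left linearly compact} if its open left ideals form a basis of neighborhoods of $0$, and every family of cosets of closed left ideals with the finite intersection property has nonempty intersection. It is \emph{left pseudocompact} if, in addition, $R/L$ has finite length for each open left ideal $L$. Profinite algebras are left and right pseudocompact. We refer to \cite{W} for the basic properties of linear compactness.

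\begin{remark}\label{r.classes}
A left linearly compact ring $R$ is right algebraically compact. Indeed, a power of $R$ is a linearly compact left module, and the solutions of a solvable equation $\sum_jx_ja_j=b$ form a coset of a closed submodule of such a power. A right self-injective ring is clearly right algebraically compact. So is the endomorphism ring $S$ of a pure-injective right $\Lambda$-module $M$, because ${\rm Hom}_S(-,S)\cong{\rm Hom}_\Lambda(-\otimes_SM,M)$ and $-\otimes_SM$ preserves pure monomorphisms.

All these rings are countably right semi-compact. The same is true of rings with the ascending chain condition on right annihilators. There the left ideals $l(\{a_1,\dots,a_k\})$ are eventually constant, and hence so are the solution sets of the first $k$ equations of a finitely solvable system.
\end{remark}

We begin with the category argument. If $H$ is an additive subgroup of $R$ and $F$ is a finite subset of a left $R$-module, we put $H_F=\{h\in H\mid hF=0\}$.

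\begin{lemma}\label{l.baire}
Let $H$ be an additive subgroup of $R$ and let $M$ be a left $R$-module. Assume that every descending sequence of cosets $h_k+H_{F_k}$, with $h_k\in H$ and $F_k\subseteq M$ finite, has nonempty intersection.\\
(i) If $H$ is left or right T-nilpotent, then $(H_F)^nM=0$ for some finite $F\subseteq M$ and some $n\geq1$.\\
(ii) If $R$ is an algebra over an infinite field $\KK$ and $H$ is a subspace of nilpotent elements, then there are a finite $F\subseteq M$ and $n\geq1$ such that $u^nM=0$ for all $u\in H_F$.
\end{lemma}

\begin{proof}
By a box we mean a subset $\prod_{i\geq1}(h_i+H_{F_i})$ of $H^\NN$, where the $F_i\subseteq M$ are finite and almost all empty. The boxes form a basis of a topology on $H^\NN$. The hypothesis, applied in each coordinate, shows that a descending sequence of boxes has nonempty intersection. Consequently, if closed sets $Z_1,Z_2,\dots$ cover $H^\NN$, then one of them contains a box. Otherwise we could choose boxes $B_1\supseteq B_2\supseteq\cdots$ with $B_n\cap Z_n=\emptyset$, and a common point of the $B_n$ would lie in no $Z_n$.

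(i) Suppose that $H$ is right T-nilpotent. Then the sets
\[
Z_n=\{(h_i)_i\in H^\NN\mid h_n\cdots h_1M=0\}
\]
cover $H^\NN$. They are closed: for $m\in M$, the element $h_n\cdots h_1m$ does not change when we add to each $h_i$ an element annihilating $h_{i-1}\cdots h_1m$. So some $Z_n$ contains a box $\prod_i(h_i+H_{F_i})$. Put $F=F_1\cup\dots\cup F_n$. For $u_1,\dots,u_n\in H_F$ we have
\[
u_n\cdots u_1=\sum_{s\in\{0,1\}^n}(-1)^{n-s_1-\dots-s_n}(h_n+s_nu_n)\cdots(h_1+s_1u_1),
\]
and every term on the right annihilates $M$. If $H$ is left T-nilpotent, use the products $h_1\cdots h_n$ in the same way.

(ii) The sets $\{(h_i)_i\mid h_1^nM=0\}$ cover $H^\NN$, and they are closed for the same reason as above. Hence there are $h$, $F$ and $n$ such that $(h+cu)^nM=0$ for all $u\in H_F$ and $c\in\KK$. For $m\in M$, the expression $(h+cu)^nm$ is a polynomial in $c$ with coefficients in $M$. Since $\KK$ is infinite, the coefficient $u^nm$ of $c^n$ is zero.
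\end{proof}

\begin{proposition}\label{p.stable}
Let $I$ be a countably right semi-compact ideal of $R$ which is left or right T-nilpotent. Then the chain $r(I)\subseteq r(I^2)\subseteq\cdots$ is eventually constant. Moreover, the following are equivalent:\\
(i) $I$ is nilpotent.\\
(ii) $I$ is right T-nilpotent.\\
(iii) For each $y\in l(I)$ there is $n$ with $I^ny=0$.
\end{proposition}

\begin{proof}
Let $K=\bigcup_n r(I^n)$, a two-sided ideal of $R$. For $h\in I$ and a finite $F\subseteq K$, the coset $h+I_F$ is the set of solutions in $I$ of the equations $xy=hy$, $y\in F$. A descending sequence of such cosets therefore corresponds to a countable system which is finitely solvable in $I$, and so it has nonempty intersection. By Lemma \ref{l.baire} with $H=I$ and $M=K$, we get $(I_F)^nK=0$ for some finite $F\subseteq K$ and some $n$. As $F$ is finite, $I^m\subseteq I_F$ for some $m\geq1$. Thus $K=r(I^N)$ for $N=mn$, which is the first assertion.

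Clearly (i) implies (ii) and (iii). Suppose that $I$ is not nilpotent, so that $1\notin K$. If $y\in R$ and $Iy\subseteq K$, then $I^{N+1}y=0$, so $y\in K$. Starting from $y=1$, we can therefore choose $a_1,a_2,\ldots\in I$ successively with $a_k\cdots a_1\notin K$ for all $k$. Hence (ii) fails, and $I$ must be left T-nilpotent.

Suppose in addition that (iii) holds, that is, $l(I)\subseteq K$. If $yI\subseteq K$, then $I^NyI=0$, so $I^Ny\subseteq l(I)\subseteq K$. This gives $I^{2N}y=0$, so $y\in K$. We can therefore choose $b_1,b_2,\ldots\in I$ with $b_1\cdots b_k\notin K$ for all $k$, contradicting left T-nilpotence. So (iii) fails too.
\end{proof}

To apply this to $J$, we need solutions which lie in $J$, while compactness of the ring only provides solutions in $R$. We obtain them by adding equations to the system.

\begin{lemma}\label{l.radical}
Assume that $J$ is nil and that one of the following holds:\\
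(a) $R$ is right algebraically compact;\\
(b) $R$ is semilocal and countably right semi-compact.\\
Then $J$ is countably right semi-compact.
\end{lemma}

\begin{proof}
In both cases $R/J$ is regular, by (F3) in case (a). It follows that $Rh$ contains a nonzero idempotent whenever $h\notin J$. Indeed, choose $g$ with $h-hgh\in J$. Then $gh$ is a nonzero idempotent modulo $J$. Since $J$ is nil, it lifts to an idempotent which is a polynomial in $gh$ with integer coefficients and no constant term (see the proof of \cite[27.1]{AF}).

We claim the following. \emph{Let $\Sigma$ be a system of equations $xa_i=b_i$ which is finitely solvable in $J$, let $h\in R$ be a solution of $\Sigma$, and let $e\in Rh$ be idempotent. Then $\Sigma\cup\{xe=0\}$ is finitely solvable in $J$.}

Write $e=ch$. Let $\Sigma_0$ be a finite subsystem of $\Sigma$, with a solution $h'\in J$, and put
\[
u=(1-ch')^{-1}c(h-h').
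\]
Then $ua_i=0$ for each coefficient $a_i$ of $\Sigma_0$, and $ue=(1-ch')^{-1}(e-ch'e)=e$. So the element $h'-h'u$ of $J$ satisfies both $\Sigma_0$ and $xe=0$. This proves the claim.

Now let $\Sigma$ be a countable system which is finitely solvable in $J$.

In case (a), Zorn's lemma gives a maximal subset $Y\subseteq R$ such that $\Sigma\cup\{xy=0\mid y\in Y\}$ is finitely solvable in $J$. This larger system has a solution $h\in R$. If $h\notin J$, take a nonzero idempotent $e=ch$. By the claim and maximality, $e\in Y$. Then $e=che=0$, a contradiction. Hence $h\in J$.

In case (b), suppose that $\Sigma$ has no solution in $J$. We construct nonzero idempotents $e_1,e_2,\dots$ such that each of the countable systems $\Sigma_k=\Sigma\cup\{xe_i=0\mid i<k\}$ is finitely solvable in $J$. Given $\Sigma_k$, let $h_k\in R$ be a solution of it. Then $h_k\notin J$, and by the claim we may take for $e_k$ any nonzero idempotent in $Rh_k$. We have $e_ke_i=0$ for $i<k$, and $e_k\notin J$. Multiplying on the left by $e_k$, we see that $e_k\notin J+\sum_{i<k}e_iR$. This gives a strictly ascending chain of right ideals in the semisimple ring $R/J$, which is impossible.
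\end{proof}

For profinite algebras, the fact that semiartinian implies semilocal is \cite[Proposition 1.1]{INT}. The general case is as follows.

\begin{lemma}\label{l.perfect}
A left semiartinian, countably right semi-compact ring is right perfect.
\end{lemma}

\begin{proof}
By (F2), it is enough to rule out a sequence $(e_n)_{n\in\NN}$ of nonzero orthogonal idempotents. Given such a sequence and an infinite set $A\subseteq\NN$, consider the left module $P_A=\prod_{n\in A}Re_n$. For $(b_n)_n\in P_A$, each finite part of the system $xe_n=b_n$ $(n\in A)$ is solved by the sum of the corresponding $b_n$. So the whole system has a solution, which shows that $P_A$ is cyclic, generated by $(e_n)_{n\in A}$.

Since $P_A$ is nonzero, cyclic and semiartinian, its Loewy length is a successor ordinal $\lambda(A)+1$, and $P_A/L_{\lambda(A)}(P_A)$ is semisimple of finite length $t(A)>0$. Choose an infinite $A$ for which $(\lambda(A),t(A))$ is lexicographically least, and split $A$ into two disjoint infinite sets $B$ and $B'$. Then $P_A=P_B\oplus P_{B'}$. The Loewy series commutes with direct sums, so $\lambda(B)$ and $\lambda(B')$ are at most $\lambda(A)$, and by minimality both equal $\lambda(A)$. But then $t(A)=t(B)+t(B')>t(B)$, against the choice of $A$.
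\end{proof}

\begin{theorem}\label{t.main}
(i) If $R$ is right algebraically compact and $J$ is right T-nilpotent, then $J$ is nilpotent.\\
(ii) If $R$ is countably right semi-compact and left semiartinian, then $R$ is semiprimary, and hence also right semiartinian.
\end{theorem}

\begin{proof}
In (ii), Lemma \ref{l.perfect} shows that $R$ is semilocal and that $J$ is right T-nilpotent. So in both cases $J$ is right T-nilpotent, in particular nil, and it is countably right semi-compact by Lemma \ref{l.radical}. By Proposition \ref{p.stable}, $J$ is nilpotent.
\end{proof}

By Remark \ref{r.classes}, it follows for instance that a right perfect endomorphism ring of a pure-injective right module is semiprimary. For profinite algebras, part (ii) is the main theorem of \cite{I}. Part (i) is stated there for semilocal profinite algebras, although for profinite algebras that restriction can also be removed by iterating \cite[Lemma 1.3]{I}.

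We turn to the other side, starting with linearly compact rings. Leptin \cite{L} (see also \cite{W}) proved that the radical of a left linearly compact ring $R$ is closed, and that $R/J$ is topologically a product of full endomorphism rings of vector spaces over division rings, each with the finite topology. In particular, $R/L$ is a semisimple module for every open left ideal $L\supseteq J$.

\begin{remark}\label{r.lc}
Let $R$ be left linearly compact, and let $M$ be the direct sum of the modules $R/L$, where $L$ runs over the open left ideals. Then $M$ is faithful, and the annihilator of each finite $F\subseteq M$ is an open left ideal. So $J_F$ is a left ideal which is open in $J$ and closed in $R$. By linear compactness, $H=J$ and $M$ satisfy the hypothesis of Lemma \ref{l.baire}.
\end{remark}

\begin{proposition}\label{p.lc}
If $R$ is left linearly compact and $J$ is left or right T-nilpotent, then $J$ is nilpotent.
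\end{proposition}

\begin{proof}
By Remark \ref{r.lc} and Lemma \ref{l.baire}, there is a left ideal $U\subseteq J$, open in $J$, with $U^n=0$ for some $n$. The two-sided ideal $N=UR$ is also open in $J$, and $N^n=0$. Hence $J/(N+J^2)$ is a discrete linearly compact left module. The annihilator of each of its elements is an open left ideal containing $J$, so this module is semisimple. A discrete linearly compact module contains no infinite direct sum of nonzero submodules, so it is finitely generated. Thus
\[
J=N+J^2+Ry_1+\dots+Ry_t
\]
for some $y_1,\dots,y_t\in J$. Let $Y_k$ be the set of products of $k$ factors taken from $y_1,\dots,y_t$. For $w\in Y_k$ we have $Jw\subseteq N+J^{k+2}+\sum_iRy_iw$, so induction on $k$ gives
\[
J^k\subseteq N+J^{k+1}+\sum_{w\in Y_k}Rw .
\]
By T-nilpotence and K\"onig's lemma, all products in $Y_m$ vanish for some $m$. So the bimodule $B=(J^m+N)/N$ satisfies $JB=B=BJ$. By (F1) or its mirror image, $B=0$. Therefore $J^{mn}\subseteq N^n=0$.
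\end{proof}

We can now collect the conditions on the two sides.

\begin{theorem}\label{t.sides}
(I) For a right algebraically compact ring $R$, the following are equivalent:\\
(i) $R$ is left semiartinian.\\
(ii) $R$ is right perfect.\\
(iii) $R$ is semiprimary.\\
(iv) $R$ is right semiartinian, and for each $y$ in the socle of $R_R$ there is $n$ with $J^ny=0$.\\
(II) If $R$ is right self-injective, or left linearly compact, or algebraically compact on both sides, then these conditions are also equivalent to:\\
(v) $R$ is right semiartinian.\\
(vi) $R$ is left perfect.
\end{theorem}

\begin{proof}
We first show that (v) and (vi) are equivalent for every right algebraically compact ring. By (F2), (vi) implies (v). Assume (v). By (F3), $R/J$ is regular and right self-injective. Every factor ring of a regular ring is semiprime, and the left and right socles of a semiprime ring coincide. Hence the left and right Loewy series of $R/J$ coincide, and $R/J$ is left semiartinian. By Lemma \ref{l.perfect} it is right perfect, and so it is semisimple, its radical being zero. Thus $R$ has no infinite set of orthogonal idempotents, and (vi) follows from (F2).

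(I) In any ring, (iii) implies all the other conditions, and (ii) implies (i). Theorem \ref{t.main} gives (i)$\Rightarrow$(iii). If (iv) holds, then $R$ is left perfect by the first paragraph, so $J$ is left T-nilpotent and the socle of $R_R$ is $l(J)$. Now (iii) follows from Lemma \ref{l.radical} and Proposition \ref{p.stable}.

(II) Assume (v) and (vi). If $R$ is left linearly compact, then (iii) follows from Proposition \ref{p.lc}. If $R$ is left algebraically compact, apply Theorem \ref{t.main} to the opposite ring. Finally, let $R$ be right self-injective. Let $yR$ be a minimal right ideal and let $a\in J$. If $ay\neq0$, then left multiplication by $a$ is an isomorphism $yR\to ayR$. By injectivity, its inverse is left multiplication by some $b\in R$. Then $(1-ba)y=0$, so $y=0$, a contradiction. Hence $J$ annihilates the socle of $R_R$ on the left, and (iv) holds.
\end{proof}

Iovanov \cite{I2} showed that a one-sided self-injective semiprimary algebra over a field is quasi-Frobenius if its quotient by the radical has at most countable dimension. Together with Theorem \ref{t.sides}, this gives the following.

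\begin{corollary}\label{c.faith}
Let $R$ be a right self-injective ring which is semiartinian on one side, for example left or right perfect. Then $R$ is semiprimary. If moreover $R$ is an algebra over a field and $R/J$ has at most countable dimension, then $R$ is quasi-Frobenius.
\end{corollary}

Next we replace T-nilpotence by the weaker assumption that $J$ is nil. We use the Nagata--Higman theorem \cite{H}: an associative algebra without identity over a field of characteristic zero which satisfies an identity $x^n=0$ is nilpotent.

\begin{theorem}\label{t.nil}
Let $R$ be a left pseudocompact ring which is an algebra over an infinite field $\KK$, and assume that $J$ is nil. Then $J$ is nil of bounded index, and it is nilpotent if $\KK$ has characteristic zero. In particular, a coalgebra $C$ over a field of characteristic zero has finite coradical filtration if and only if the Jacobson radical of $C^*$ is nil.
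\end{theorem}

\begin{proof}
Let $M$ be as in Remark \ref{r.lc}. By Lemma \ref{l.baire}(ii), there are a finite $F\subseteq M$ and $n$ such that $u^n=0$ for all $u\in J_F$. The submodule generated by $F$ has finite length, so $J^m\subseteq J_F$ for some $m\geq1$. Hence $a^{mn}=0$ for all $a\in J$, and in characteristic zero the Nagata--Higman theorem applies. The last assertion follows because, for $R=C^*$, the term $C_k$ of the coradical filtration is the subspace of $C$ on which $J^{k+1}$ vanishes \cite[Section 3.1]{DNR}.
\end{proof}

Every nil profinite ring has bounded index by \cite{DK}. This covers finite base fields, so a nil radical of a profinite algebra has bounded index over every field.

We conclude with examples which mark the limits of these results. The main one shows that the sides in Theorem \ref{t.main} cannot be exchanged. It is a partial completion of the algebra with generators $x_i$ and relations $x_ix_j=0$ for $i\leq j$. With countably many generators and up to a change of sides, this monomial algebra is the one in S\c{a}siada's example in the theory of nil rings (see \cite{HS}). We add enough infinite sums to make it algebraically compact, while keeping its radical T-nilpotent.

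\begin{example}\label{e.main}
Fix a field $\KK$ and an infinite ordinal $\alpha$. Let $W$ be the set of words
\[
x_{i_n}\cdots x_{i_2}x_{i_1},\qquad \alpha>i_n>\dots>i_2>i_1,\quad n\geq0 .
\]
Let $\widehat R$ be the algebra of all formal sums $\sum_{w\in W}c_ww$ with $c_w\in\KK$. The product of two words is their concatenation if this lies in $W$, and is $0$ otherwise. The set $W$ is closed under taking subwords, and $\widehat R$ is the dual of the monomial coalgebra with basis $W$ and comultiplication $\Delta(w)=\sum_{w=uv}u\otimes v$. So $\widehat R$ is a profinite algebra.

Let $R$ be the set of those $a\in\widehat R$ such that, for each $n$, the words occurring in $a$ have only finitely many distinct suffixes of length $n$. A suffix of length $n$ of a word $uv$ is a product of a suffix of $u$ and a suffix of $v$, both of length at most $n$. Hence $R$ is a subalgebra of $\widehat R$.
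\end{example}

\begin{proposition}\label{p.example}
The algebra $R$ of Example \ref{e.main} is local, left perfect and right algebraically compact, and $R_R$ has Loewy length $\alpha+1$. Its radical is not right T-nilpotent, so $R$ is neither left semiartinian nor semiprimary.
\end{proposition}

\begin{proof}
For $i<\alpha$, let $T_i\subseteq\widehat R$ consist of the sums involving only letters $x_j$ with $j>i$, a constant term being allowed. Sorting words by their last letter, we write each $a\in\widehat R$ uniquely as a formal sum
\begin{equation}\label{eq.split}
a=\varepsilon(a)+\sum_{i<\alpha}\partial_i(a)x_i,\qquad \varepsilon(a)\in\KK,\quad \partial_i(a)\in T_i .
\end{equation}
If $a\in R$, then this sum is finite and every $\partial_i(a)$ lies in $R$.

\emph{The radical and the Loewy series.} For $\beta\leq\alpha$, let $I_\beta=\bigoplus_{i<\beta}Rx_i$. This is the set of elements of $R$ all of whose words end in a letter of index less than $\beta$. Thus $I_\alpha$ is the kernel of the algebra morphism $\varepsilon:R\to\KK$. For $0\neq a\in I_\alpha$, let $\mu(a)$ be the largest $i$ with $\partial_i(a)\neq0$. Indices decrease along a word, so $\mu(ab)<\mu(a)$ whenever $a,b\in I_\alpha$ and $ab\neq0$. There is no infinite descending sequence of ordinals, so $I_\alpha$ is left T-nilpotent. Therefore $J=I_\alpha$, and $R$ is local and left perfect. Since $x_n\cdots x_1x_0\neq0$ for all finite $n$, the radical is not right T-nilpotent. By (F2), $R$ is not left semiartinian.

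Let $\beta<\alpha$. We have $I_{\beta+1}J\subseteq I_\beta$. If $a\in R\setminus I_{\beta+1}$, then some word $w$ of $a$ is empty or ends in a letter of index greater than $\beta$. The word $wx_\beta$ then occurs in $ax_\beta$, so $ax_\beta\notin I_\beta$. By transfinite induction, $L_\beta(R_R)=I_\beta$ for all $\beta\leq\alpha$. Hence the Loewy length of $R_R$ is $\alpha+1$.

\emph{Algebraic compactness.} It suffices to construct a morphism of right $R$-modules $\pi:\widehat R\to R$ which is the identity on $R$. Indeed, a system over $R$ which is finitely solvable in $R$ has a solution in $\widehat R$ by Remark \ref{r.classes}, and $\pi$ carries this to a solution in $R$.

For $\beta\leq\alpha$, consider the following subspaces of $\widehat R$:
\[
S_\beta=\bigoplus_{i<\beta}T_ix_i\ \subseteq\ P_\beta=\prod_{i<\beta}T_ix_i .
\]
There is a $\KK$-linear map $\theta:P_\alpha\to S_\alpha$ which is the identity on $S_\alpha$ and satisfies $\theta(P_\beta)\subseteq S_\beta$ for all $\beta$. We define it on $P_\beta$ by transfinite recursion. On $P_{\beta+1}=P_\beta\oplus T_\beta x_\beta$, extend it by the identity on the second summand. At a limit ordinal $\beta$, it is already defined on the subspace $\bigcup_{\gamma<\beta}P_\gamma$, which contains $S_\beta$; extend it by zero on a complement of this subspace in $P_\beta$.

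Define linear maps $d_i:\widehat R\to T_i$ by $\theta(a-\varepsilon(a))=\sum_id_i(a)x_i$. They have the following properties:
\begin{itemize}
\item[(a)] for each $a\in\widehat R$, only finitely many $d_i(a)$ are nonzero;
\item[(b)] $d_i=\partial_i$ on $\KK+S_\alpha$, and in particular on $R$;
\item[(c)] $d_j(P_{i+1})=0$ for $j>i$.
\end{itemize}
For $w=x_{i_n}\cdots x_{i_1}\in W$ put $d_w=d_{i_n}\circ\dots\circ d_{i_1}$, which is the identity if $w$ is empty. Let
\[
\pi(a)=\sum_{w\in W}\varepsilon(d_w(a))\,w .
\]
If $v$ is a suffix of a word occurring in $\pi(a)$, then $d_v(a)\neq0$. By (a), there are only finitely many such $v$ of each length, so $\pi(a)\in R$. If $a\in R$, then (b) and the inclusions $\partial_i(R)\subseteq R$ show that $\varepsilon(d_w(a))$ is the coefficient of $w$ in $a$, so $\pi(a)=a$.

We next check that
\begin{equation}\label{eq.letter}
\pi(ax_i)=\pi(a)x_i\qquad(a\in\widehat R,\ i<\alpha).
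\end{equation}
The last letter of a word has the smallest index, so $a=a'+a''$ with $a'\in T_i$ and $a''\in P_{i+1}$. Then $ax_i=a'x_i$, and (b) gives $d_i(ax_i)=a'$ and $d_j(ax_i)=0$ for $j\neq i$. Thus both sides of \eqref{eq.letter} involve only words $wx_i$ with $w\in W\cap T_i$. The coefficient of such a word is $\varepsilon(d_w(a'))$ on the left and $\varepsilon(d_w(a))$ on the right. Their difference $\varepsilon(d_w(a''))$ vanishes: this follows from (c) if $w$ is nonempty, and from $\varepsilon(a'')=0$ otherwise.

Finally, for $a\in\widehat R$ and $b\in R$, put $\delta(a,b)=\pi(ab)-\pi(a)b$. The expansion \eqref{eq.split} of $b$ is finite, so \eqref{eq.letter} yields
\[
\delta(a,b)=\sum_i\delta(a,\partial_i(b))\,x_i ,
\]
with all $\partial_i(b)\in R$. By induction on $n$, no word of length less than $n$ occurs in any $\delta(a,b)$. Hence $\delta=0$, and $\pi$ is right $R$-linear.
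\end{proof}

The Loewy length of a nonzero semiartinian ring is always a successor ordinal, so Proposition \ref{p.example} realizes every possible infinite value.

\begin{example}
The radical cannot be replaced by an arbitrary ideal in Theorem \ref{t.main}(i). In the profinite algebra $\prod_{n\geq1}\KK[x]/(x^n)$, the direct sum of the radicals of the factors is a T-nilpotent ideal which is not nilpotent.
\end{example}

\begin{example}
Let $\KK$ have characteristic $p>0$, and consider the local profinite algebra
\[
A=\varprojlim_n\ \KK[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p),
\]
where the transition maps send the last variable to $0$. Every element $a$ of its radical satisfies $a^p=0$, but $x_1\cdots x_n\neq0$ for all $n$. So nilpotence in Theorem \ref{t.nil} requires characteristic zero.

In that theorem, pseudocompactness also cannot be weakened to linear compactness. Over any field, let $V$ be the ring of Hahn series in $t$ with nonnegative rational exponents. It is a maximal valuation ring, so $V/tV$ is linearly compact in the discrete topology. The radical of $V/tV$ is nil, and it contains the elements $t^{1/n}$, $n\geq2$, whose indices of nilpotence are unbounded.
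\end{example}

\begin{thebibliography}{DNR}

\bibitem[AF]{AF} F.~W. Anderson, K.~R. Fuller, \emph{Rings and Categories of Modules}, 2nd ed., Grad. Texts in Math. 13, Springer, 1992.

\bibitem[BCS]{BCS} M. Behboodi, F. Couchot, S.~H. Shojaee, \emph{$\Sigma$-semi-compact rings and modules}, arXiv:2203.03255.

\bibitem[DNR]{DNR} S. D\u{a}sc\u{a}lescu, C. N\u{a}st\u{a}sescu, \c{S}. Raianu, \emph{Hopf Algebras: An Introduction}, Marcel Dekker, 2001.

\bibitem[DK]{DK} J. Dobrowolski, K. Krupi\'nski, \emph{Locally finite profinite rings}, J. Algebra 401 (2014), 161--178; arXiv:1306.5970.

\bibitem[Fa]{Fa} C. Faith, \emph{Rings with ascending condition on annihilators}, Nagoya Math. J. 27 (1966), 179--191.

\bibitem[FH]{FH} C. Faith, D.~V. Huynh, \emph{When self-injective rings are QF: a report on a problem}, J. Algebra Appl. 1 (2002), 75--105.

\bibitem[Gr]{Gr} S. Grabiner, \emph{The nilpotency of Banach nil algebras}, Proc. Amer. Math. Soc. 21 (1969), 510.

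\bibitem[HS]{HS} I.~N. Herstein, L. Small, \emph{Addendum to ``Nil rings satisfying certain chain conditions''}, Canad. J. Math. 18 (1966), 300--302.

\bibitem[H]{H} G. Higman, \emph{On a conjecture of Nagata}, Proc. Cambridge Philos. Soc. 52 (1956), 1--4.

\bibitem[I1]{I} M.~C. Iovanov, \emph{Semiartinian profinite algebras have nilpotent Jacobson radical}, arXiv:1512.09338.

\bibitem[I2]{I2} M.~C. Iovanov, \emph{On semi-primary self-injective rings and Faith's quasi-Frobenius conjecture}, Proc. Edinb. Math. Soc. 58 (2015), 219--229.

\bibitem[INT]{INT} M.~C. Iovanov, C. N\u{a}st\u{a}sescu, B. Torrecillas, \emph{The Dickson subcategory splitting conjecture for pseudocompact algebras}, J. Algebra 320 (2008), 2144--2155; arXiv:1109.4210.

\bibitem[L]{L} H. Leptin, \emph{Linear kompakte Moduln und Ringe}, I, Math. Z. 62 (1955), 241--267; II, Math. Z. 66 (1957), 289--327.

\bibitem[NY]{NY} W.~K. Nicholson, M.~F. Yousif, \emph{Quasi-Frobenius Rings}, Cambridge Tracts in Math. 158, Cambridge University Press, 2003.

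\bibitem[PD]{PD} S. Peng, G. Dai, \emph{Finite comparison and countable injective hulls}, arXiv:2610.32544.

\bibitem[W]{W} S. Warner, \emph{Topological Rings}, North-Holland Math. Studies 178, North-Holland, 1993.

\bibitem[ZZ]{ZZ} B. Zimmermann-Huisgen, W. Zimmermann, \emph{Algebraically compact rings and modules}, Math. Z. 161 (1978), 81--93.

\end{thebibliography}
\end{document}
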